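\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{mar}[thm]{Remark}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Sn}{{\mathcal S}_{n}}
\newcommand{\id}{{\rm id}}

\title[Calabi-Yau covers of $E^{[n]}$]{A fixed point proof that the Hilbert scheme of points of an Enriques surface is determined by its Calabi-Yau cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E$ be a complex Enriques surface and $X$ the Calabi-Yau double cover of the Hilbert scheme $E^{[n]}$. Hayashi proved that the small deformations of $X$ come from $E^{[n]}$ (Theorem 1.1), that the automorphisms of $E^{[n]}$ preserving the exceptional divisor come from $E$ (Theorem 1.2), and that $X$ determines $E^{[n]}$ for $n\geq 3$ (Theorem 1.3). We give short proofs of all three. For the last, we show that any involution of $X$ which is trivial on $H^{2}(X,\C)$, other than the covering involution, has a fixed point.
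\end{abstract}

\maketitle

\section{Introduction}
All varieties are complex, and $n\geq 2$. Let $E$ be an Enriques surface, $K$ its $K3$ cover, and $E^{[n]}$ its Hilbert scheme of $n$ points. The universal covering $\pi:X\to E^{[n]}$ has two sheets, and $X$ is a Calabi-Yau manifold \cite[Theorem 3.1]{OS}. We write $\rho$ for the covering involution. This paper gives simpler proofs of the three main theorems of Hayashi \cite{Ha}, with the emphasis on the third.

\medskip
The first theorem concerns deformations. Fantechi \cite{Fa} showed that $E^{[n]}$ deforms only together with $E$. Passing to $X$ adds no deformations.

\begin{thm}\label{thm:1}
Every small deformation of $X$ is the fibrewise universal covering of a small deformation of $E^{[n]}$.
\end{thm}

The proof in \cite{Ha} combines the G\"ottsche-Soergel formula \cite{GS}, Fantechi's theorem and unobstructedness. We use none of these.

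\medskip
The second theorem concerns \emph{natural} automorphisms of $E^{[n]}$, meaning those induced by automorphisms of $E$. Let $D$ be the exceptional divisor of the Hilbert-Chow morphism $E^{[n]}\to E^{(n)}$.

\begin{thm}\label{thm:2}
For an automorphism $f$ of $E^{[n]}$, the following are equivalent: $f$ is natural; $f(D)=D$; $f^{*}{\mathcal O}(D)\cong{\mathcal O}(D)$.
\end{thm}

The analogue for $K3$ surfaces is due to Boissi\`ere and Sarti \cite{BS}. Bansal, Sarkar and Vats \cite{BSV} have since determined all surfaces for which preserving $D$ implies being natural.

\medskip
The third theorem has no analogue for $n=1$, since by Ohashi \cite{Oh} the number of non-isomorphic Enriques quotients of a $K3$ surface can be arbitrarily large.

\begin{thm}\label{thm:3}
Let $n\geq 3$, let $E$ and $E'$ be Enriques surfaces, and let $X$ and $X'$ be the universal coverings of $E^{[n]}$ and $E'^{[n]}$. Every isomorphism $X\to X'$ descends to an isomorphism $E^{[n]}\to E'^{[n]}$. In particular, $X\cong X'$ implies $E^{[n]}\cong E'^{[n]}$.
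\end{thm}

We take two ideas from \cite{Ha}: $\rho$ acts trivially on $H^{2}(X,\C)$, and automorphisms with this property lift to $K^{n}$. Hayashi goes on to list the involutions of $X$ with this property, using the work of Mukai and Namikawa \cite{MN} on numerically trivial automorphisms of $E$. He then recognizes $\rho$ in the list by its action on $H^{2n,0}(X)$ and $H^{2n-1,1}(X)$. Along the way he needs a blow-up model of $X$, a contraction of $X$ onto a quotient of $K^{n}$, and the Hodge theory behind Theorem \ref{thm:1}.

We recognize $\rho$ instead by the fact that it has no fixed point. Any other involution which is trivial on $H^{2}(X,\C)$ lifts to a product $g_{1}\times\cdots\times g_{n}$ on $K^{n}$, and the Lefschetz formula on $K$ supplies a fixed point in each factor. So the list, the two models of $X$ and the middle cohomology all drop out. The two borrowed steps are proved directly, the first with one loop in $D$ and the second with the $2$-forms of $K^{n}$. The proof of Theorem \ref{thm:3} does not use Section 3.

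\begin{mar}
According to a recent preprint of Sarkar \cite{Sa}, every automorphism of $E^{[n]}$ preserves $D$, and $E^{[n]}$ determines $E$. We do not use these results.
\end{mar}

\section{Preliminaries}
Singular cohomology is taken with complex coefficients. The variety $E^{[n]}$ is smooth and projective of dimension $2n$, the divisor $D$ is irreducible, and $U:=E^{[n]}\setminus D$ is the space of $n$-element subsets of $E$ \cite{Fo,Be}. To say that $X$ is Calabi-Yau means that it is simply connected, has a nowhere vanishing holomorphic $2n$-form, and has no nonzero holomorphic $k$-form for $0<k<2n$.

Let $\mu:K\to E$ be the $K3$ covering, $\sigma$ its involution, and $\eta$ a nonzero holomorphic $2$-form on $K$. Then $\sigma^{*}\eta=-\eta$, and the eigenspaces $H^{+}=\mu^{*}H^{2}(E)$ and $H^{-}$ of $\sigma^{*}$ on $H^{2}(K)$ have dimensions $10$ and $12$. An automorphism of a $K3$ surface is determined by its action on $H^{2}$ \cite[Chapter 15, Proposition 2.1]{Hu}.

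Let $p_{i}:K^{n}\to K$ be the projections, and put
\[ V:=\{x\in K^{n}:\mu(x_{1}),\ldots,\mu(x_{n})\text{ are distinct}\}. \]
The irreducible components of $K^{n}\setminus V$ are the submanifolds $\{x_{j}=\tau(x_{i})\}$ with $i\neq j$ and $\tau\in\langle\sigma\rangle$. They have complex codimension $2$. Hence $V$ is simply connected, holomorphic functions and forms on $V$ extend to $K^{n}$, and
\begin{equation}\label{eq:1}
H^{2}(V)=H^{2}(K^{n})=\bigoplus_{i}p_{i}^{*}H^{2}(K).
\end{equation}

Thus $V\to U$ is the universal covering. Its group is $G=\langle\sigma_{1},\ldots,\sigma_{n}\rangle\rtimes\Sn$, where $\sigma_{i}$ applies $\sigma$ to the $i$-th coordinate and $\Sn$ permutes the coordinates. Since $\pi^{-1}(U)$ is connected, $V\to U$ factors through a covering
\[ \omega:V\to\pi^{-1}(U), \]
and there is a surjective homomorphism $\varepsilon:G\to\langle\rho\rangle$ with $\omega\circ\gamma=\varepsilon(\gamma)\circ\omega$.

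Fix a coordinate ball in $E$, with coordinates $(u,v)$, containing the disc $A=\{|u|\leq 1,\ v=0\}$. Fix also distinct points $e_{3},\ldots,e_{n}$ of $E\setminus A$. For $|t|\leq 1$, let $\xi_{t}$ be the subscheme $\{u^{2}=t,\ v=0\}$, which has length two.

\begin{lem}\label{lem:sign}
We have $\varepsilon(s)=\id$ for all $s\in\Sn$, and $\varepsilon(\sigma_{i})=\rho$ for all $i$.
\end{lem}
\begin{proof}
The subschemes $\xi_{t}\cup\{e_{3},\ldots,e_{n}\}$ with $|t|=1$ form a loop in $U$. It bounds a disc in $E^{[n]}$, so its lifts to $X$ are closed. Using one sheet of $K$ over the ball, we can also lift it to a path in $V$ from a point $x$ to $(1\,2)x$. Hence $\varepsilon((1\,2))$ fixes $\omega(x)$, and so it is the identity. All transpositions are conjugate, so $\varepsilon$ is trivial on $\Sn$. The second assertion follows because $\varepsilon$ is surjective and $G$ is generated by $\Sn$ and any one $\sigma_{i}$.
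\end{proof}

\begin{lem}\label{lem:rigid}
Neither $D$ nor $\pi^{*}D$ is linearly equivalent to another effective divisor.
\end{lem}
\begin{proof}
A rational function with poles only along one of these divisors pulls back to a holomorphic function on $V$. This extends to $K^{n}$, so it is constant.
\end{proof}

\section{Proof of Theorem 1.1}
We first prove the vanishing \cite[Proposition 3.1]{Ha} directly. Then we use it to extend $\rho$ to every small deformation of $X$.

\begin{pro}\label{pro:van}
$H^{1}(E^{[n]},\Omega^{2n-1})=0$.
\end{pro}
\begin{proof}
Put $p=2n-1$, so that $p\geq 3$. For a vector bundle on a complex manifold, restriction to the complement of an analytic set of codimension at least $c$ is bijective on $H^{i}$ for $i\leq c-2$ and injective for $i=c-1$ \cite{Sc}.

Let $E^{n}_{*}\subset E^{n}$ be the set of tuples with at least $n-1$ distinct entries, and $b:B\to E^{n}_{*}$ the blow-up of the smooth locus $\Delta$ where two entries agree. Then $B/\Sn$ is an open subset of $E^{[n]}$ whose complement has codimension at least $2$ \cite[\S 6]{Be}. Near its ramification the quotient map has the form $(z,w)\mapsto(z^{2},w)$, so the sheaf of $p$-forms of $B/\Sn$ is the invariant summand of the direct image of $\Omega^{p}_{B}$. Hence $H^{1}(E^{[n]},\Omega^{p})$ injects into $H^{1}(B,\Omega^{p})$.

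For a blow-up with smooth centre $\Delta$ of codimension $2$, one has $b_{*}\Omega^{p}_{B}=\Omega^{p}$ and $R^{1}b_{*}\Omega^{p}_{B}=\Omega^{p-1}_{\Delta}$ (a local computation; see \cite[\S 4.1]{RYY}). This gives an exact sequence
\[ H^{1}(E^{n}_{*},\Omega^{p})\to H^{1}(B,\Omega^{p})\to H^{0}(\Delta,\Omega^{p-1}). \]
The set $E^{n}\setminus E^{n}_{*}$ has codimension at least $4$, and each component of $\Delta$ is $E^{n-1}$ minus a set of codimension at least $2$. So the outer terms are $H^{p,1}(E^{n})$ and a sum of copies of $H^{p-1,0}(E^{n-1})$. Both vanish by the K\"unneth formula, because $H^{i,j}(E)=0$ for $i\neq j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Since $\chi({\mathcal O}_{E^{[n]}})=\chi({\mathcal O}_{X})/2=1$, the volume form of $X$ does not descend, so $\rho$ changes its sign. Contraction with this form gives $T_{X}\cong\Omega^{2n-1}_{X}$. It identifies the $\rho$-anti-invariant part of $H^{1}(X,T_{X})$ with $H^{1}(E^{[n]},\Omega^{2n-1})$, which is zero by Proposition \ref{pro:van}. It also shows that $H^{0}(X,T_{X})=0$, so the Kuranishi family ${\mathcal X}\to(S,0)$ of $X$ is universal \cite[Chapter I, \S 10]{BHPV}.

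By universality, $\rho$ extends to an involution $\tilde\rho$ of ${\mathcal X}$ lying over an involution of the germ $(S,0)$. The latter is trivial on the Zariski tangent space $H^{1}(X,T_{X})$. Averaging embedding coordinates of $S$ therefore gives invariant embedding coordinates, so the involution of $(S,0)$ is the identity. After shrinking $S$, the involution $\tilde\rho$ has no fixed point. Then ${\mathcal X}/\langle\tilde\rho\rangle\to S$ is a deformation of $E^{[n]}$ with fibrewise universal covering ${\mathcal X}$. Every small deformation of $X$ is a pullback of ${\mathcal X}$.
\end{proof}

\section{Proof of Theorem 1.2}
We determine the automorphisms of $V$, and the theorem follows by lifting. In \cite{Ha} the next statement is deduced from Oguiso's description of the birational automorphisms of $K^{n}$ \cite{Og}. We use only the familiar fact that the factors of $K^{n}$ can be recovered from its $2$-forms.

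\begin{pro}\label{pro:aut}
Every automorphism $h$ of $V$ has the form $s\circ(g_{1}\times\cdots\times g_{n})$, where $s\in\Sn$ and all $g_{i}$ lie in $\{g,\sigma g\}$ for one automorphism $g$ of $K$ commuting with $\sigma$.
\end{pro}
\begin{proof}
The forms $\eta_{i}=p_{i}^{*}\eta$ are a basis of $H^{0}(V,\Omega^{2})=H^{0}(K^{n},\Omega^{2})$. The square of $\sum c_{i}\eta_{i}$ is $2\sum_{i<j}c_{i}c_{j}\,\eta_{i}\wedge\eta_{j}$, which vanishes exactly when at most one $c_{i}$ is nonzero. So $h^{*}$ permutes the lines $\C\eta_{i}$. After composing $h$ with a permutation, we may assume that it preserves each line.

Then $h$ preserves the kernel of $\eta_{i}$, which is the tangent bundle along the fibres of $p_{i}:V\to K$. This map is a surjective submersion, and its fibres are connected, being Zariski open in $K^{n-1}$. Hence $p_{i}\circ h=g_{i}\circ p_{i}$ for a holomorphic map $g_{i}:K\to K$. The same holds for $h^{-1}$, so each $g_{i}$ is an automorphism.

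The product $g_{1}\times\cdots\times g_{n}$ preserves $V$, so it permutes the components of $K^{n}\setminus V$. It sends $\{x_{j}=\tau(x_{i})\}$ to $\{x_{j}=g_{j}\tau g_{i}^{-1}(x_{i})\}$. Therefore
\[ g_{j}\langle\sigma\rangle g_{i}^{-1}=\langle\sigma\rangle\qquad(i\neq j). \]
Put $g=g_{1}$. This equality gives first $g_{j}\in\langle\sigma\rangle g$, and then $g\langle\sigma\rangle g^{-1}=\langle\sigma\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
The last two conditions are equivalent by Lemma \ref{lem:rigid}, and natural automorphisms preserve $D$. Suppose $f(D)=D$. Lift $f|_{U}$ to the universal covering $V$ and apply Proposition \ref{pro:aut}. The resulting $g$ descends to an automorphism $\bar g$ of $E$, and $f=\bar g^{[n]}$ on $U$, hence everywhere.
\end{proof}

\section{Proof of Theorem 1.3}
We first show that $\rho$ is trivial on $H^{2}(X)$. Next we find fixed points on $K$. Finally we assemble them into a fixed point on $X$.

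The first statement is \cite[Proposition 5.6]{Ha}. The whole cohomology ring of $X$ was computed earlier by Nieper-Wi{\ss}kirchen \cite{NW}, but we need no Betti number of $X$.

\begin{pro}\label{pro:H2}
If $n\geq 3$, then $\rho$ acts trivially on $H^{2}(X)$.
\end{pro}
\begin{proof}
We claim that $\pi^{-1}(D)$ is irreducible. Choose a non-contractible loop $c$ in $E$, based at $e_{n}$, which avoids $A$ and $e_{3},\ldots,e_{n-1}$. For $0\leq t\leq 1$, consider the loop
\[ c_{t}(r)=\xi_{t}\cup\{e_{3},\ldots,e_{n-1},c(r)\} \]
in $E^{[n]}$. The loop $c_{1}$ lifts to a path in $V$ from a point $x$ to $\sigma_{n}(x)$, so it exchanges the two sheets of $\pi$ by Lemma \ref{lem:sign}. So does the homotopic loop $c_{0}$. Now $c_{0}$ consists of subschemes supported at exactly $n-1$ points, so it lies in the smooth locus $D_{\rm reg}$, which is connected. Hence $\pi^{-1}(D_{\rm reg})$ is connected, which proves the claim.

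Suppose $a\in H^{2}(X)$ satisfies $\rho^{*}a=-a$. By \eqref{eq:1} we can write $\omega^{*}a=\sum p_{i}^{*}a_{i}$. By Lemma \ref{lem:sign}, each $\sigma_{j}$ changes the sign of this class. But $\sigma_{j}$ fixes the summands with $i\neq j$, so all $a_{i}$ vanish. As $\omega$ is a finite covering, $a$ restricts to zero on $\pi^{-1}(U)$. Thus $a$ comes from
\[ H^{2}(X,\pi^{-1}(U))\cong H_{4n-2}(\pi^{-1}(D)), \]
and by the claim it is a multiple of the class of $\pi^{-1}(D)$. This class is $\rho$-invariant, so $a=0$.
\end{proof}

The next lemma is well known in the theory of numerically trivial involutions, where the fixed loci are described much more precisely; see \cite{MN}.

\begin{lem}\label{lem:fix}
Let $g\notin\langle\sigma\rangle$ be an automorphism of $K$ which commutes with $\sigma$, acts trivially on $H^{+}$, and satisfies $g^{2}\in\langle\sigma\rangle$. Then both $g$ and $\sigma g$ have fixed points, and one of them has infinitely many.
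\end{lem}
\begin{proof}
The Lefschetz number of $g$ is $2+10+{\rm tr}(g^{*}|H^{-})$. If $g$ had no fixed point, this trace would be $-12$. Since $g$ has finite order and $\dim H^{-}=12$, we would get $g^{*}=-1$ on $H^{-}$. Then $g^{*}=\sigma^{*}$ on $H^{2}(K)$, so $g=\sigma$, which is excluded. Thus $g$ has a fixed point. So does $\sigma g$, which satisfies the same hypotheses.

In particular $g^{2}\neq\sigma$, so $g$ and $\sigma g$ are involutions. One of them sends $\eta$ to $-\eta$. Near a fixed point this involution can be linearized, and its determinant is $-1$. It is therefore $(z,w)\mapsto(z,-w)$, which fixes a curve.
\end{proof}

\begin{thm}\label{thm:free}
If $\iota$ is a fixed point free involution of $X$ acting trivially on $H^{2}(X)$, then $\iota=\rho$.
\end{thm}
\begin{proof}
Since $X$ is projective and simply connected, ${\rm Pic}(X)$ injects into $H^{2}(X)$. By Lemma \ref{lem:rigid}, $\iota$ therefore preserves $\pi^{-1}(D)$. So there is an automorphism $h$ of $V$ with $\omega\circ h=\iota\circ\omega$. By Proposition \ref{pro:aut}, and because $\varepsilon$ is trivial on $\Sn$, we may take
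\[ h=g_{1}\times\cdots\times g_{n},\qquad g_{i}\in\{g,\sigma g\},\qquad g\sigma=\sigma g. \]
If $g\in\langle\sigma\rangle$, then $h\in G$, so $\iota=\varepsilon(h)\in\langle\rho\rangle$ and $\iota=\rho$. We suppose $g\notin\langle\sigma\rangle$ and find a fixed point of $\iota$.

We check the remaining hypotheses of Lemma \ref{lem:fix}. The map $h^{2}=g^{2}\times\cdots\times g^{2}$ lifts the identity, so it lies in $G$, and $g^{2}\in\langle\sigma\rangle$. For $a\in H^{+}$, the class $\sum p_{i}^{*}a$ comes from an $\Sn$-invariant class on $E^{n}$, hence from $E^{(n)}$. It thus lies in $\omega^{*}H^{2}(X)$ and is fixed by $h^{*}$. By \eqref{eq:1}, this means $g^{*}a=a$.

By Lemma \ref{lem:fix}, both $g$ and $\sigma g$ have fixed points. Exchanging their names if necessary, we may assume that $g$ has infinitely many. Composing $h$ with $\sigma_{i}\sigma_{n}$ gives another lift of $\iota$ by Lemma \ref{lem:sign}, so we may also assume that $g_{1}=\cdots=g_{n-1}=g$. Choose a fixed point $x_{n}$ of $g_{n}$, and then fixed points $x_{1},\ldots,x_{n-1}$ of $g$ such that $\mu(x_{1}),\ldots,\mu(x_{n})$ are distinct. The point $x=(x_{1},\ldots,x_{n})$ lies in $V$ and is fixed by $h$. Hence $\iota$ fixes $\omega(x)$, a contradiction.
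\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3}]
Let $\varphi:X\to X'$ be an isomorphism and $\rho'$ the covering involution of $X'$. The involution $\varphi^{-1}\rho'\varphi$ has no fixed point, and it acts trivially on $H^{2}(X)$ by Proposition \ref{pro:H2} applied to $E'$. By Theorem \ref{thm:free} it equals $\rho$. So $\varphi$ descends to an isomorphism from $X/\langle\rho\rangle=E^{[n]}$ to $X'/\langle\rho'\rangle=E'^{[n]}$.
\end{proof}

\end{document}
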